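\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Dum}{Dum}
\DeclareMathOperator{\Del}{Del}

\title[Genocchi numbers of a chord diagram]{Genocchi numbers of an arbitrary chord diagram through the $\mathrm{sl}_N$ weight systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bigeni found the median Genocchi numbers and a polynomial Kreweras triangle in the $\mathrm{sl}_2$ weights of the complete chord diagrams and of some nearby diagrams. We extend this connection to every chord diagram and every $\mathrm{sl}_N$. On each multiple of a fundamental weight, the weight system is a subtraction-free sum over generalized Dumont permutations. This determines the whole $\mathrm{sl}_2$ weight system and the linear part of the $\mathrm{sl}_N$ weight system. We deduce $\mathrm{sl}_N$ versions of Bigeni's triangle and of the Lando--Zakorko continued fraction, and we interpret all the coefficients of Bigeni's polynomials.
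\end{abstract}

\maketitle

\section*{Notations}
We write $[n,m]=\{n,\dots,m\}$ and $[n]=[1,n]$. A permutation $\sigma$ has $\cyc(\sigma)$ cycles. Partitions are viewed as Young diagrams, and the box $\square$ in row $i$ and column $j$ has content $\gamma(\square)=j-i$.

\section{Introduction}

\subsection{About the chord diagrams and the $\mathrm{sl}_N$ weight systems}

An $n$-chord diagram $\D$ is a pairing of $2n$ points of an oriented circle. Number the points from $1$ to $2n$, starting anywhere. The chords become pairs $(p_i,q_i)$ with $p_i<q_i$. We call $p_i$ the \emph{opener}, $q_i$ the \emph{closer} and $[p_i,q_i]$ the \emph{span} of the chord. Let $\iota$ be the involution that exchanges the two ends of each chord. The \emph{components} of $\D$ are those of its intersection graph.

Let $N\ge2$, and let $(x_t)$, $(x^t)$ be dual bases of $\g=\mathrm{sl}_N(\mathbb{C})$ for the form $\langle X,X'\rangle=\tr(XX')$. Put $x^t$ and $x_t$ at the two ends of each chord, multiply from the point $1$ to the point $2n$, and sum over one index $t$ per chord. The result $w_N(\D)$ lies in the center of $U(\g)$ and does not depend on the starting point. The function $w_N$ satisfies the 4-term relations and is multiplicative over components \cite{CDM}.

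We denote by $w_N(\D)(\omega)$ the scalar by which $w_N(\D)$ acts on a module of highest weight $\omega$, and by $\omega_1,\dots,\omega_{N-1}$ the fundamental weights. For $N=2$ we also use the polynomial $\varphi(\D)\in\mathbb{Z}[x]$ of \cite{Bigeni}, given by
\begin{equation}\label{eq:phi}
\varphi(\D)\big(m(m+2)/4\big)=2^{-n}\,w_2(\D)(m\omega_1).
\end{equation}

\subsection{About the Genocchi numbers and the complete diagrams}

Let $\D_n$ be the complete diagram, with $p_i=i$ and $q_i=n+i$. For $k\in[0,n]$, let $\A_{n+1,k}$ be $\D_n$ with one more chord, whose ends enclose exactly the points $q_1,\dots,q_k$. Bigeni \cite{Bigeni} defined polynomials $K_{n,k}$ by $K_{0,1}=1$, $K_{1,1}=x$ and, for $n\ge2$ and $k\in[3,n]$,
\begin{align*}
K_{n,1}&=xK_{n-1,1}-(K_{n-1,1}+\dots+K_{n-1,n-1}),\\
K_{n,2}&=2K_{n,1}+K_{n-1,1}-x^2K_{n-2,1},\\
K_{n,k}&=2K_{n,k-1}-K_{n,k-2}+K_{n-1,k-1}+K_{n-1,k-2}+2xK_{n-2,k-2}.
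\end{align*}
The main theorem of \cite{Bigeni} consists of the identity
\begin{equation}\label{eq:bigeni}
\varphi(\A_{n+1,k-1})-\varphi(\A_{n+1,k})=K_{n,k}\qquad(k\in[n])
\end{equation}
and of a companion identity for diagrams with two added chords. Write
$$K_{n,k}=\sum_{i=0}^{n-1}(-1)^ia_{n,k,i}\,x^{n-i}.$$
The numbers $a_{n,k,n-1}$ form the Kreweras triangle, and Bigeni deduced that
\begin{equation}\label{eq:lando}
\varphi(\D_n)\equiv(-1)^{n-1}h_{n-1}\,x \mod x^2,
\end{equation}
where $(h_n)_{n\ge0}=(1,1,2,7,38,\dots)$ are the normalized median Genocchi numbers. Three problems were left open in \cite{Bigeni}:
\begin{itemize}
\item to prove Lando's continued fraction for $\sum_n\varphi(\D_n)t^n$;
\item to interpret all the numbers $a_{n,k,i}$ combinatorially;
\item to extend the combinatorial interpretations to arbitrary diagrams.
\end{itemize}

Zakorko \cite{Zakorko} solved the first one. Explicit $\mathrm{sl}_2$ weights are now also known for complete bipartite and complete split intersection graphs \cite{ZK,ZZ}. In higher rank, Yang computed the $\mathrm{sl}_3$ weights for complete bipartite graphs with a part of size two \cite{Yang3}. Following a proposal of Kazarian, he also gave a recursion for the $\mathrm{gl}_N$ weight systems \cite{Yang}, which has been used to relate them to the interlace and chromatic polynomials \cite{KL,KKL}.

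The earlier result closest to ours is due to Garoufalidis and Loebl \cite{GL}. They wrote the deframed $\mathrm{sl}_2$ weight of any diagram as a signed count of graphs of degree at most four, and as the permanent of a matrix with entries of both signs. The formula below has no signs and holds for all $N$.

\subsection{The Dumont permutations of a chord diagram}

\begin{definition}
Let $\D$ be a numbered $n$-chord diagram. A \emph{Dellac configuration} of $\D$ is a map $d$ from $[2n]$ to the set of chords such that each point $p$ lies in the span of $d(p)$ and each chord has two preimages. The point $p$ is \emph{tied} if it is an end of $d(p)$. Let $\alpha(d)$ and $\beta(d)$ be the numbers of tied openers and of tied closers.

A \emph{Dumont permutation} of $\D$ is a permutation $\sigma$ of $[2n]$ such that the map sending $p$ to the chord through $\sigma(p)$ is a Dellac configuration. It inherits the statistics $\alpha$ and $\beta$. The two sets are denoted by $\Del(\D)$ and $\Dum(\D)$.
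\end{definition}

Each configuration comes from $2^n$ permutations. The point $1$ is always tied, so $\alpha\ge1$.

For $\D_n$ we recover the classical Dellac configurations, which are counted by $h_n$ \cite{Feigin}. If $q_j$ and $p_j$ are renamed $2j-1$ and $2j$, then $\Dum(\D_n)$ is defined by $\sigma(2j-1)\ge2j-1$ and $\sigma(2j)\le2j$. These are the D-permutations of Lazar and Wachs \cite{LW}, a variant of the permutations of Dumont \cite{Dumont}.

\subsection{How they appear in the $\mathrm{sl}_N$ weight systems}

Let $r,s$ be positive integers and $a,b$ complex numbers with
$$r+s=N,\qquad a+b=1.$$
For an $n$-chord diagram $\D$, set $W(\D)=(-1)^n\,w_N(\D)(-Na\,\omega_r)$. Our main result is the following.

\begin{theorem}\label{theo:main}
For every $n$-chord diagram $\D$, with any starting point,
\begin{equation}\label{eq:main}
W(\D)=\sum_{\sigma\in\Dum(\D)}a^{\alpha(\sigma)}\,b^{\beta(\sigma)}\,r^{\cyc(\sigma)}\,s^{\cyc(\iota\sigma)}.
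\end{equation}
In particular,
\begin{equation}\label{eq:main2}
(-1)^n\varphi(\D)(-ab)=\sum_{d\in\Del(\D)}a^{\alpha(d)}\,b^{\beta(d)}.
\end{equation}
\end{theorem}

This covers all the representations of $\mathrm{sl}_N$ with a rectangular Young diagram. For example, one chord gives
$$Y=Nrs\,ab,$$
and two crossing chords give $Y^2+NY$. Formula (\ref{eq:main2}) shows that no polynomial $\varphi(\D)$ has a root in the real interval $[-1/4,0)$.

We next extend Formula (\ref{eq:lando}). Let $I$ be the ideal of the central elements of $U(\g)$ that kill the trivial module; for $N=2$ it is $(x)$. We define the \emph{Genocchi polynomial} and the \emph{Genocchi number} of $\D$ by
\begin{align*}
H_\D(r,s)&=\sum_{\sigma\in\Dum(\D),\ \alpha(\sigma)=1}r^{\cyc(\sigma)}s^{\cyc(\iota\sigma)},\\
h(\D)&=\#\{d\in\Del(\D):\alpha(d)=1\}.
\end{align*}

\begin{theorem}\label{theo:linear}
Let $\D$ be an $n$-chord diagram, $n\ge1$.
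\begin{enumerate}
\item[(i)] The derivative of $w_N(\D)(m\omega_r)$ at $m=0$ is $(-1)^{n-1}H_\D(r,s)/N$. These $N-1$ numbers determine $w_N(\D)$ modulo $I^2$. For $N=2$,
$$\varphi(\D)\equiv(-1)^{n-1}h(\D)\,x\mod x^2.$$
\item[(ii)] If $\D$ has $\kappa$ components, then $w_N(\D)\in I^\kappa\setminus I^{\kappa+1}$.
\item[(iii)] Exchanging two neighbouring ends of two non-crossing chords decreases no coefficient of $H_\D$.
\item[(iv)] We have $h(\D)\le h_{n-1}$, with equality if and only if $\D=\D_n$.
\end{enumerate}
\end{theorem}

For the diagrams of Formula (\ref{eq:bigeni}), the sum (\ref{eq:main}) can be evaluated. For an integer $\gamma$ and a partition $\pi$, let
\begin{align*}
\Lambda(\gamma)&=(\gamma+r)(\gamma+s)(\gamma+Na)(\gamma+Nb),\\
\Theta(\pi)&=Y+2\sum_{\square\in\pi}\big(N+2\gamma(\square)\big).
\end{align*}
A \emph{Young walk} is a sequence of partitions from $\emptyset$ to $\emptyset$ with three kinds of steps: adding a box (weight $1$), removing a box of content $\gamma$ (weight $\Lambda(\gamma)$), and staying at $\pi$ (weight $\Theta(\pi)$). Its weight is the product of those of its steps.

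\begin{theorem}\label{theo:walk}
\begin{enumerate}
\item[(i)] $W(\D_n)$ is the total weight of the Young walks with $n$ steps.
\item[(ii)] For $k\in[n]$, the difference $W(\A_{n+1,k})-W(\A_{n+1,k-1})$ is the same sum, with the $k$-th step reweighted. If this step adds or removes a box of content $\gamma$, its weight is multiplied by $N+2\gamma$. If it stays at $\pi$, its weight is
$$\sum_{\square\text{ addable to }\pi}\Lambda(\gamma(\square))-\sum_{\square\text{ removable from }\pi}\Lambda(\gamma(\square)).$$
\end{enumerate}
\end{theorem}

For instance,
$$W(\D_4)=Y(Y+N)(Y+2N)(Y+3N)+2NY(1+rs+N^2ab),$$
which for $N=2$ gives the known value $\varphi(\D_4)=x^4-6x^3+13x^2-7x$. A $q$-analogue of $\Lambda$ occurs in the expansions of rectangularly colored HOMFLY polynomials by Kononov and Morozov \cite{KM}.

When $r=1$ we have $\Lambda(-1)=0$, so only one-row partitions contribute and the walks are Motzkin paths. Flajolet's theorem \cite{Flajolet} then gives the following.

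\begin{corollary}
For all $N\ge2$ and $m\in\mathbb{C}$,
$$\sum_{n\ge0}w_N(\D_n)(m\omega_1)\,t^n=\cfrac{1}{1-b_0t-\cfrac{\lambda_1t^2}{1-b_1t-\cfrac{\lambda_2t^2}{\ddots}}}$$
where
\begin{align*}
b_k&=(N-1)m(m+N)/N-2k(k+N-1),\\
\lambda_k&=k(k+N-2)(k-1-m)(k-1+m+N).
\end{align*}
\end{corollary}

By Formula (\ref{eq:phi}), the case $N=2$ is Zakorko's theorem.

\subsection{The coefficients of the polynomial Kreweras triangle}

For $k\in[n]$, let $\mathcal{C}_{n,k}$ be the diagram whose points are, in this order,
$$p_1,\dots,p_n,\ p',\ q',\ q_1,\dots,q_n,$$
and whose chords are $u=(p_k,q')$, $v=(p',q_k)$ and the $(p_j,q_j)$ with $j\ne k$. The \emph{column} $j\neq k$ is the chord $(p_j,q_j)$, and the column $k$ consists of $u$ and $v$. Let $\Del_{n,k}$ be the set of the $d\in\Del(\mathcal{C}_{n,k})$ such that $d(p')=u$ or $d(q')=v$.

For $d\in\Del_{n,k}$, let $\ell_j$ be the number of points that $d$ sends from a column $\le j$ to a column $>j$. We will see that $(\ell_0,\dots,\ell_n)$ is a Motzkin path. If its $j$-th step is horizontal, put $j^\circ=j$. If it is a down step, let $j^\circ$ be the index of the last earlier up step that ends at height $\ell_{j-1}$.

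\begin{definition}
A configuration $d\in\Del_{n,k}$ is \emph{balanced} if each of its tied closers is a point $q_j$ such that the $j$-th step is not an up step and $p_{j^\circ}$ is tied.
\end{definition}

\begin{theorem}\label{theo:coef}
The integer $a_{n,k,i}$ is the number of balanced configurations of $\Del_{n,k}$ with $n-i$ tied closers.
\end{theorem}

The four theorems are proved in Sections \ref{sec:main} to \ref{sec:coef}. Section \ref{sec:open} lists some questions that remain.

\section{Proof of Theorem \ref{theo:main}}\label{sec:main}

We compute the Harish-Chandra projection of $w_N(\D)$, a tool already applied to weight systems in \cite{Yang}, by removing one point at a time.

For $\mu=(i,j)\in[r]\times[r+1,N]$, let $e_\mu=E_{ij}$ and $f_\mu=E_{ji}$ be the matrix units. We have a grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$, where the $e_\mu$ span $\g_1$, the $f_\mu$ span $\g_{-1}$, and $\g_0$ is block diagonal. Set
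$$z=\sum_\mu[e_\mu,f_\mu]=\mathrm{diag}(s,\dots,s,-r,\dots,-r),\qquad\chi(X)=-a\langle z,X\rangle.$$
The form $\chi$ vanishes on $\g_{\pm1}$ and equals $-Na\,\omega_r$ on the diagonal matrices of $\g$. Since $z$ is central in $\g_0$, it defines a one-dimensional module $\mathbb{C}v_0$ over $\g_0\oplus\g_1$.

The induced $\g$-module $M$ has highest weight $-Na\,\omega_r$, and $M=\mathbb{C}v_0\oplus\g_{-1}M$. For $g\in U(\g)$, let $\psi(g)$ be the coefficient of $v_0$ in $gv_0$. Then $W(\D)=(-1)^n\psi(w_N(\D))$.

\begin{lemma}\label{lem:psi}
For all $g\in U(\g)$ and $X\in\g$,
\begin{align}
\psi(gX)&=\chi(X)\psi(g)+\sum_\mu\langle e_\mu,X\rangle\,\psi([g,f_\mu]),\label{eq:psi}\\
\chi(X)&=a\sum_\mu\langle e_\mu,[X,f_\mu]\rangle.\label{eq:chi}
\end{align}
\end{lemma}

\begin{proof}
The component of $X$ in $\g_0\oplus\g_1$ multiplies $v_0$ by $\chi(X)$. Its component in $\g_{-1}$ is $\sum_\mu\langle e_\mu,X\rangle f_\mu$, and $\psi(f_\mu g)=0$. This proves (\ref{eq:psi}). Formula (\ref{eq:chi}) follows from $\langle e_\mu,[X,f_\mu]\rangle=-\langle[e_\mu,f_\mu],X\rangle$.
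\end{proof}

For $p\in[0,2n]$, let $O_p=\{i:p_i\le p<q_i\}$. Given a family $\mathbf{X}=(X_i)_{i\in O_p}$ in $\g$, let $g_p(\mathbf{X})\in U(\g)$ be the product over the points $1,\dots,p$ in which $p_i$ carries $X_i$ for $i\in O_p$, and the chords with $q_i\le p$ carry dual bases, summed as in the definition of $w_N$. Put $\Psi_p=\psi\circ g_p$, so that $\Psi_0=1$ and $\Psi_{2n}=\psi(w_N(\D))$. Let $\delta_\mu^j$ be the substitution of $[X_j,f_\mu]$ for $X_j$.

\begin{lemma}\label{lem:rec}
If $p=p_i$, then
$$\Psi_p(\mathbf{X},X_i)=\sum_\mu\Big(a\langle e_\mu,[X_i,f_\mu]\rangle\Psi_{p-1}(\mathbf{X})+\sum_{j\in O_{p-1}}\langle e_\mu,X_i\rangle\Psi_{p-1}(\delta^j_\mu\mathbf{X})\Big).$$
If $p=q_i$, then
$$\Psi_p(\mathbf{X})=\sum_\mu\Big(b\,\Psi_{p-1}(\mathbf{X},[e_\mu,f_\mu])+\sum_{j\in O_p}\Psi_{p-1}(\delta^j_\mu\mathbf{X},e_\mu)\Big),$$
where the last argument is that of the chord $i$.
\end{lemma}

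\begin{proof}
The tensor $\sum_tx^t\otimes x_t$ is invariant. Hence the chords with both ends in $[p]$ contribute nothing to a commutator, and
$$[g_p(\mathbf{X}),f_\mu]=\sum_{j\in O_p}g_p(\delta^j_\mu\mathbf{X}).$$
The first formula is now Lemma \ref{lem:psi} applied to $g_{p-1}(\mathbf{X})X_i$.

For the second, apply (\ref{eq:psi}) to $\sum_tg_{p-1}(\mathbf{X},x^t)x_t$. Since $\sum_t\chi(x_t)x^t=-az$ and $\sum_t\langle e_\mu,x_t\rangle x^t=e_\mu$, we get
$$-a\,\Psi_{p-1}(\mathbf{X},z)+\sum_\mu\psi\big([g_{p-1}(\mathbf{X},e_\mu),f_\mu]\big).$$
In the commutators, the chord $i$ contributes $\Psi_{p-1}(\mathbf{X},z)$ in total. It remains to use $1-a=b$.
\end{proof}

We now set
$$Q(\mu,\mu';\nu,\nu')=\tr(e_\mu f_\nu e_{\mu'}f_{\nu'})+\tr(e_\mu f_{\nu'}e_{\mu'}f_\nu).$$
This is symmetric in $\mu,\mu'$ and in $\nu,\nu'$.

\begin{lemma}\label{lem:state}
Let $u_i,v_i$ denote the two preimages of the chord $i$ under $d$. Then
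$$W(\D)=\sum_{d\in\Del(\D)}a^{\alpha(d)}b^{\beta(d)}\sum_{\mu_1,\dots,\mu_{2n}}\ \prod_{i=1}^nQ(\mu_{p_i},\mu_{q_i};\mu_{u_i},\mu_{v_i}).$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:rec} for $p=2n,\dots,1$. A term of the expansion chooses, for each point $p$, an index $\mu_p$ and a chord $d(p)$ whose span contains $p$. The argument of that chord is bracketed with $f_{\mu_p}$. An opener that chooses its own chord brings a factor $a$, and a closer that does so brings a factor $b$.

The argument of the chord $i$ starts as $e_{\mu_{q_i}}\in\g_1$ and is finally paired with $e_{\mu_{p_i}}\in\g_1$. Each bracket lowers the degree by one, so the pairing vanishes unless there are exactly two brackets. Thus only the maps $d\in\Del(\D)$ contribute.

For $e\in\g_1$ and $f,f'\in\g_{-1}$, the matrix products $ff'$ and $f'f$ vanish, so
$$[[e,f],f']=-fef'-f'ef.$$
Each chord therefore contributes $-Q$, and these $n$ signs cancel the one in the definition of $W$.
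\end{proof}

To choose one of the two traces in each factor $Q$ is to order each pair $\{u_i,v_i\}$. This amounts to choosing a Dumont permutation above $d$, by $\sigma(u_i)=q_i$ and $\sigma(v_i)=p_i$. The product of the traces
$$\tr(e_{\mu_{p_i}}f_{\mu_{u_i}}e_{\mu_{q_i}}f_{\mu_{v_i}})$$
equals $1$ if the first coordinate of $\mu_p$ is constant on the cycles of $\sigma$ and the second is constant on the cycles of $\iota\sigma$. It equals $0$ otherwise. The sum over the indices is thus $r^{\cyc(\sigma)}s^{\cyc(\iota\sigma)}$, which proves (\ref{eq:main}). Formula (\ref{eq:main2}) is the case $r=s=1$, by (\ref{eq:phi}) with $m=-2a$. \qed

\section{Proof of Theorem \ref{theo:linear}}\label{sec:linear}

Since $\alpha\ge1$, Formula (\ref{eq:main}) gives $W(\D)=aH_\D(r,s)+O(a^2)$. Hence $w_N(\D)\in I$, and $m=-Na$ yields the derivative in (i). As this holds for all positive integers $r,s$, the polynomial $H_\D$ does not depend on the starting point. The congruence for $\varphi$ follows from (\ref{eq:main2}) in the same way.

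By the Harish-Chandra isomorphism, the center of $U(\g)$ is freely generated by the power sums of degrees $2,\dots,N$ in the coordinates of $\omega+\rho$, where $\rho$ is the half-sum of the positive roots. The coordinates of $\rho$ are distinct, so the differentials of these generators at $\omega=0$ are independent (Vandermonde). An element of $I$ is therefore determined modulo $I^2$ by its differential at $0$. This proves (i).

\begin{lemma}\label{lem:hall}
If $\D$ has one component, then $h(\D)>0$.
\end{lemma}

\begin{proof}
Send the point $1$ to its own chord. We then need distinct representatives in $[2,2n]$ for the sets $[p_i+1,q_i]$, each taken twice, except that of the first chord, which is taken once. We check Hall's condition.

The union of all the sets has $2n-1$ elements, because $\D$ is connected. Now let $S$ be a proper nonempty set of chords. The union of their spans, seen as real intervals, is a disjoint union of segments. A segment formed by $t$ chords of $S$ contains at least $2t+1$ points, since otherwise these chords would cross no other chord. All its points but the first lie in some $[p_i+1,q_i]$ with $i\in S$. So these sets cover at least $2\,\#S$ points.
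\end{proof}

By multiplicativity, $w_N(\D)\in I^\kappa$. By (i) and Lemma \ref{lem:hall}, $w_N(\D)(m\omega_1)$ vanishes to order exactly $\kappa$ at $m=0$. This proves (ii).

In the situation of (iii), the four ends of the two chords $u,v$ come in the cyclic order $u,u,v,v$, with the two neighbours in the middle. Start the numbering at the first of these four ends. The exchange then moves an opener in front of a closer. It adds one point to each of the two spans and changes no other span. Every Dumont permutation thus remains one, with the same statistics. This proves (iii).

\begin{lemma}\label{lem:max}
If no exchange as in (iii) is possible, then $\D=\D_n$.
\end{lemma}

\begin{proof}
Let $L(p)\in[2n-1]$ be the residue of $\iota(p)-p$ modulo $2n$. If $p$ and $p+1$ lie on the same chord or on crossing chords, then $L(p)\le L(p+1)$. If this holds all around the circle, $L$ is constant. Since $L(p)+L(\iota(p))=2n$, the constant is $n$.
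\end{proof}

Assertion (iv) is clear for $n=1$, so let $n\ge2$. A configuration of $\D_n$ has $\alpha=1$ exactly when it sends the points $1,2$ to the first chord and two points of $[j+1,n+j]$ to each chord $j\ge2$. Subtracting $2$ from the points identifies these configurations with $\Del(\D_{n-1})$. Hence $h(\D_n)=h_{n-1}$.

Each exchange adds one crossing. By Lemma \ref{lem:max}, a sequence of exchanges leads from any $\D\ne\D_n$ to $\D_n$, and by (iii) the number $h=2^{-n}H(1,1)$ never decreases along the way. Up to rotation, the last exchange is that of $q_1$ and $p_n$. It creates a new configuration with $\alpha=1$: send $p_1$ to the chord $1$ and $q_1$ to the chord $n$, and for $j\ge2$ send $p_j$ to the chord $j-1$ and $q_j$ to the chord $j$. So $h(\D)<h(\D_n)$. \qed

\section{Proof of Theorem \ref{theo:walk}}\label{sec:walk}

As in \cite{Zakorko,ZK}, we use operators that add one chord at a time. Here they come from Lemma \ref{lem:state}. The involution $\sigma\mapsto\iota\sigma$ shows that (\ref{eq:main}) is symmetric in $r$ and $s$, so we assume $r\le s$.

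Take commuting variables $\xi_\mu,\eta_\mu$ and form the matrices
$$\xi=\sum_\mu\xi_\mu e_\mu,\quad\partial_\eta=\sum_\mu e_\mu\frac{\partial}{\partial\eta_\mu},\quad\eta=\sum_\mu\eta_\mu f_\mu,\quad\partial_\xi=\sum_\mu f_\mu\frac{\partial}{\partial\xi_\mu}.$$
We view the first two as $r\times s$ matrices and the last two as $s\times r$ matrices. In every trace below, the derivatives are placed to the right of the variables. With $\theta=\eta+\partial_\xi$ and $\zeta=\partial_\eta+\xi$, define
\begin{align*}
T&=\tr(\partial_\eta\,\theta\,\xi\,\theta)+Na\tr(\xi\theta)+Nb\tr(\partial_\eta\theta)+Y,\\
T'&=\tr(\zeta\,\partial_\xi\,\xi\,\partial_\xi)+Na\tr(\xi\partial_\xi)+Nb\tr(\zeta\partial_\xi)+Y.
\end{align*}

\begin{lemma}\label{lem:transfer}
$W(\D_n)$ and $W(\A_{n+1,k})$ are the constant terms of $T^n1$ and of $T^{n-k}T'T^k1$.
\end{lemma}

\begin{proof}
In $\D_n$, an opener is tied or sent to any earlier chord, and a closer is tied or sent to any later chord. Consider the partial configurations on the first $i$ chords, in which a closer may be left \emph{waiting} and each chord receives at most two points. Weight them as in Lemma \ref{lem:state}, with two more rules. A waiting point of index $\mu$ gives a factor $\xi_\mu$. For a chord with $t$ empty places, the corresponding indices of $Q$ are contracted with the variables $\eta_\nu$, and the result is divided by $t!$. Let $P_i$ be the total weight. Then $P_0=1$, and $W(\D_n)$ is the constant term of $P_n$.

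Now add the chord $i$. Sending its opener, of index $\mu$, to an earlier chord applies $\partial/\partial\eta_\mu$ to $P_{i-1}$. Leaving its closer, of index $\mu'$, waiting multiplies by $\xi_{\mu'}$. Each place not used by a tied point stays empty or takes a point that was waiting, which gives $\eta_\nu+\partial/\partial\xi_\nu$.

If no end is tied, the two places are unordered, and $\frac12Q$ gives the first term of $T$. The other three terms correspond to a tied opener, a tied closer, and both, because
$$\sum_\mu Q(\mu,\mu';\mu,\nu)=N\delta_{\mu'\nu}.$$
Hence $P_i=TP_{i-1}$.

In $\A_{n+1,k}$, treat the extra chord between the chords $k$ and $k+1$. Two things change for this chord. Its opener lies in every span, so it may also wait, and $\partial_\eta$ becomes $\zeta$. Its span contains no end of a later chord, so its places cannot stay empty, and $\theta$ becomes $\partial_\xi$. This gives $T'$.
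\end{proof}

Split $T=T_++T_0+T_-$, where
\begin{align*}
T_+&=\tr(\partial_\eta\,\eta\,\xi\,\eta)+Na\tr(\xi\eta),\\
T_0&=\tr(\partial_\eta\,\eta\,\xi\,\partial_\xi)+\tr(\partial_\eta\,\partial_\xi\,\xi\,\eta)+Na\tr(\xi\partial_\xi)+Nb\tr(\partial_\eta\eta)+Y,\\
T_-&=\tr(\partial_\eta\,\partial_\xi\,\xi\,\partial_\xi)+Nb\tr(\partial_\eta\partial_\xi).
\end{align*}
These operators commute with the action $(\xi,\eta)\mapsto(g\xi g'^{-1},g'\eta g^{-1})$ of $GL_r\times GL_s$. For a partition $\pi$, let $S_\pi$ be the Schur polynomial $s_\pi$ in the eigenvalues $y_1,\dots,y_r$ of $\xi\eta$. It is zero if $\pi$ has more than $r$ rows.

We use some classical facts (see \cite{GW,Macdonald}). The Cauchy decomposition is $\mathbb{C}[\xi]=\bigoplus_\pi V_\pi$, over the partitions with at most $r$ rows. Here $V_\pi$ is spanned by the matrix entries of the Schur functor of shape $\pi$ applied to $\xi$, and it is the tensor product of the irreducible modules of shape $\pi$ of $GL_r$ and $GL_s$. Consequently $S_\pi\in V_\pi\otimes V_\pi$, and the $S_\pi$ span the invariants of $\mathbb{C}[\xi,\eta]$. If $J_\pi$ is the product of the hook lengths of $\pi$, then
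$$\dim V_\pi=J_\pi^{-2}\prod_{\square\in\pi}(r+\gamma(\square))(s+\gamma(\square)),\qquad e^{\tr(\xi\eta)}=\sum_\pi S_\pi/J_\pi.$$
The quadratic Casimir element of $\mathrm{gl}_r$ acts on $V_\pi$ by $\sum_{\square\in\pi}(r+2\gamma(\square))$, and likewise for $\mathrm{gl}_s$.

\begin{lemma}\label{lem:schur}
With sums over the addable boxes for $T_+$ and over the removable boxes for $T_-$,
\begin{align*}
T_+S_\pi&=\sum_\square(\gamma+Na)\,S_{\pi+\square},\\
T_-S_\pi&=\sum_\square(\gamma+r)(\gamma+s)(\gamma+Nb)\,S_{\pi-\square},
\end{align*}
where $\gamma=\gamma(\square)$. Moreover $T_0S_\pi=\Theta(\pi)S_\pi$, and $T'=T_-+(T_0+Y)/2$ on the invariants.
\end{lemma}

\begin{proof}
The first term of $T_+$ is the derivation $\eta\mapsto\eta\xi\eta$. It sends $\xi\eta$ to $(\xi\eta)^2$, so it acts on the invariants as $\sum_iy_i^2\,\partial/\partial y_i$. This operator multiplies the Vandermonde determinant by $(r-1)\sum_iy_i$. In the alternant with exponents $\pi_i+r-i$, it raises the $i$-th exponent with coefficient $\pi_i+r-i$. By the bialternant formula and Pieri's rule, it adds a box to the row $i$ of $\pi$ with coefficient $\pi_i+1-i$, which is the content of that box. The formula for $T_+$ follows.

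Consider the bilinear form for which each variable is adjoint to the corresponding derivative. The spaces $V_\pi$ are orthogonal, and $e^{\tr(\xi\eta)}=\sum_FF(\xi)F(\eta)$ for any orthonormal basis $(F)$ of homogeneous polynomials. So $S_\pi/J_\pi$ is the same sum over an orthonormal basis of $V_\pi$. Hence the $S_\pi$ are orthogonal, with square norms
$$J_\pi^2\dim V_\pi=\prod_{\square\in\pi}(r+\gamma)(s+\gamma).$$
The adjoint of $T_-$ is $\tr(\partial_\xi\,\xi\,\eta\,\xi)+Nb\tr(\xi\eta)$. By the argument used for $T_+$, it adds a box with coefficient $\gamma+Nb$. Since $T_-$ preserves the invariants, its formula follows.

On an invariant polynomial, the matrices of operators $\partial_\eta\eta$ and $\xi\partial_\xi$ act in the same way, entry by entry. The first term of $T_0$ therefore acts as the Casimir element of $\mathrm{gl}_r$ in the variables $\xi$. Similarly, the second acts as that of $\mathrm{gl}_s$. The next two are Euler operators and together give $N$ per box. The total is $\Theta(\pi)$.

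Finally, $T'-T_-=\tr(\xi\partial_\xi\xi\partial_\xi)+N\tr(\xi\partial_\xi)+Y$. Because of our ordering convention, the first term is the Casimir element of $\mathrm{gl}_r$ minus $r\tr(\xi\partial_\xi)$. So $T'-T_-$ multiplies $S_\pi$ by $Y+\sum_{\square\in\pi}(N+2\gamma)$.
\end{proof}

The formulas of Lemma \ref{lem:schur} define operators on the vector space with basis all the partitions. The span of the partitions with more than $r$ rows is stable, thanks to the factor $\gamma+r$, and the quotient is the space of invariants. So the constant terms of Lemma \ref{lem:transfer} may be computed with all the partitions.

A Young walk adds each box as many times as it removes it. We may thus move the factor $\gamma+Na$ from $T_+$ to $T_-$, which proves (i). The difference in (ii) is the constant term of $T^{n-k}[T',T]T^{k-1}1$, and
$$[T',T]=\tfrac12[T_0,T_+]+\tfrac12[T_-,T_0]+[T_-,T_+].$$
The first two terms add or remove a box with the extra factor $N+2\gamma$. In the third, adding a box and removing a different one can be done in either order with the same weight. Only the diagonal part remains, and it is the one stated in (ii). \qed

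\section{Proof of Theorem \ref{theo:coef}}\label{sec:coef}

\begin{lemma}\label{lem:diff}
For all $k\in[n]$,
$$(-1)^nK_{n,k}(-ab)=\sum_{d\in\Del_{n,k}}a^{\alpha(d)}b^{\beta(d)}.$$
\end{lemma}

\begin{proof}
Let $\mathcal{C}^-_{n,k}$ be obtained from $\mathcal{C}_{n,k}$ by exchanging $p'$ and $q'$. The 4-term relation on three small arcs around $p_k$, around $\{p',q'\}$ and around $q_k$ reads
$$\varphi(\mathcal{C}_{n,k})-\varphi(\mathcal{C}^-_{n,k})=\varphi(\A_{n+1,k})-\varphi(\A_{n+1,k-1}).$$
By (\ref{eq:bigeni}), this is $-K_{n,k}$. Since $\Del_{n,k}=\Del(\mathcal{C}_{n,k})\setminus\Del(\mathcal{C}^-_{n,k})$, Formula (\ref{eq:main2}) concludes.
\end{proof}

In the next lemma $a$ and $b$ are independent variables. We set $A_t=ta+\binom t2$ and $B_t=tb+\binom t2$.

\begin{lemma}\label{lem:steps}
The sequence $(\ell_j)$ of any $d\in\Del_{n,k}$ is a Motzkin path. The sum of $a^{\alpha(d)}b^{\beta(d)}$ over the $d$ with a given path is the product of the following weights, where $t$ is the larger height of the $j$-th step:
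$$\begin{array}{c|c|c}
&j\ne k&j=k\\\hline
\text{up}&A_t&(t-1+a+b)A_t\\
\text{down}&B_t&(t-1+a+b)B_t\\
\text{horizontal}&(t+a)(t+b)&(2t+1)ab+\big(t^2+t+\binom t2\big)(a+b)+t^3.
\end{array}$$
Outside the factors $t-1+a+b$, the letters $a$ and $b$ record that $p_j$ and $q_j$ are tied. In these factors, $b$ records that $q_k$ is tied (up step) or that $q'$ is tied (down step).
\end{lemma}

\begin{proof}
Each column receives as many points as it has, so $\ell_j$ also counts the points sent from the columns $>j$ to the columns $\le j$. A point that can go to a later column can go to any of them, and in the column $k$ it must go to $v$. A point that can go to an earlier column can go to any of them, and in the column $k$ it must go to $u$.

Assign the points of the first kind by scanning the columns from left to right, and those of the second kind from right to left. If the column $j$ receives $m$ points from earlier columns and $m'$ from later ones, there are $\binom{\ell_{j-1}}{m}\binom{\ell_j}{m'}$ choices. So the sum factors over the columns.

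For $j\ne k$, the point $p_j$ is tied or goes to an earlier column, and $q_j$ is tied or goes to a later one. Hence $|\ell_j-\ell_{j-1}|\le1$. At an up step, $q_j$ is not tied, $m=0$, and $m'$ is $1$ or $2$ according as $p_j$ is tied or not. This gives $A_t$, and a down step is symmetric. At a horizontal step, $m'$ is $0$ or $1$ according as $p_j$ is tied or not, and likewise for $m$ and $q_j$. This gives $(t+a)(t+b)$.

For $j=k$, let the letters $L,R,U,V$ mark a point sent to an earlier column, to a later column, to $u$ and to $v$. The choices for $p_k$, for $q_k$ and for the pair $(p',q')$ are generated by
$$(L+aU)(R+bV)\big((L+R)(U+V)+UV+bU^2+aV^2\big).$$
A monomial $L^lR^{l'}U^eV^f$ forces $\ell_k-\ell_{k-1}=2-l-e$ and counts for $\binom{\ell_k}{2-e}\binom{\ell_{k-1}}{2-f}$. The only possible values of $l+e$ are $1,3,2$, and the corresponding parts are
\begin{gather*}
(L+aU)\,V(R+aV)(R+bV),\qquad(R+bV)\,U(L+aU)(L+bU),\\
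(L+aU)(R+bV)(LV+RU+UV).
\end{gather*}
They give $(t-1+a+b)A_t$, $(t-1+a+b)B_t$ and
$$A_t(t+b)+(t+a)B_t+(t+a)(t+b),$$
which expands to the last entry of the table.
\end{proof}

Fix a path, and group the factor $B_t$ of each down step $j$ with the factor $A_t$ of the step $j^\circ$. The weight of the path becomes a product of factors of the form
$$c_2\,ab+c_1(a+b)+c_0,$$
with nonnegative integers $c_0,c_1,c_2$. By the last assertion of Lemma \ref{lem:steps}, a configuration is balanced exactly when it uses no term $c_1b$. Hence the sum of $y^{\beta(d)}$ over the balanced configurations with this path is $\prod(c_2y+c_1+c_0)$.

This is also the weight of the path when $a+b=1$ and $ab=y$. Summing over the paths and using Lemma \ref{lem:diff}, we obtain
$$\sum_{d\text{ balanced}}y^{\beta(d)}=(-1)^nK_{n,k}(-y)=\sum_ia_{n,k,i}\,y^{n-i},$$
as required. \qed

\section{Open problems}\label{sec:open}

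Formula (\ref{eq:main2}) is subtraction-free in $a$ and $b$, and Theorem \ref{theo:coef} converts it into a subtraction-free formula in $-x=ab$ for the polynomials $K_{n,k}$. We do not know whether this can be done for every diagram, that is, whether the coefficients of $\varphi(\D)$ always alternate in sign.

For $N\ge3$, Theorem \ref{theo:main} gives $w_N(\D)$ only on the lines $\mathbb{C}\omega_r$. It would be interesting to have a subtraction-free formula for all highest weights.

Finally, Lemmas \ref{lem:psi} and \ref{lem:rec} use nothing about $\g$ beyond its invariant form and its grading in three degrees. One may ask which analogues of the Genocchi numbers they produce for the other simple Lie algebras with such a grading.

\end{document}
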